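\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\title[Polynomials in the Primes]{Averages along Polynomials in the Primes\\ and the Waring--Goldbach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every quadratic or cubic polynomial $P$, we find the exact order of all
$\ell^p\to\ell^q$ norms of the averages along $P(p)$, $p$ prime. We also prove
the endpoint sparse bound, with the optimal logarithmic loss. For prime squares
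this answers a question of Mousavi. In every degree, we show that the
conjectured improving inequality over the integers implies the improving and
sparse bounds over the primes in the full open range. For $k$-th powers, it
also implies the asymptotic formula in the Waring and Waring--Goldbach problems
with $4k\log k+2k$ variables, in place of order $k^2$. The hypothesis of these
two implications has been announced for all pure powers by Huang and Yu. We do
not prove it for $k\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the set of values taken at the primes by a polynomial
$P\in\Z[x]$ of degree $d\ge2$. We ask how much averaging over this set improves
integrability, how the associated maximal function can be dominated, and what
such inequalities say about sums of prime powers.

For a weight $\omega\in\{1,\Lambda\}$, where $\Lambda$ is the von Mangoldt
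function, put
\[
 A_{N,\omega}f(x)=\frac1N\sum_{n\le N}\omega(n)f(x-P(n)),
 \qquad A^*_\Lambda f=\sup_{N\ge2}|A_{N,\Lambda}f|.
\]
We record an $\ell^p\to\ell^q$ estimate by the point $(a,b)=(1/p,1/q')$.
Testing on a long interval, on a point mass, and on the dual of a point mass
shows that the scale-invariant bound $N^{-d(a+b-1)}$ can hold only in the
triangle
\[
 \Delta_d=\{(a,b):0\le d(a+b-1)\le\min(a,b)\}.
\]
Its vertices are $(0,1)$, $(1,0)$ and $(\kappa,\kappa)$, where
\[
 \kappa=\frac d{2d-1}.
\]

Over the integers, this problem goes back to the work of Stein and Wainger on
discrete fractional integrals \cite{SW}; see also \cite{Ob,Pie,Kim}. Squares
were treated in \cite{HLY}, and general polynomials, in smaller ranges, in
\cite{HKLMY,DHV}. Two very recent preprints announce sharp bounds for cubic
averages \cite{Cub} and for the powers $n^k$ with $k\ge4$ \cite{HY}.

Over the primes, the linear case is studied in \cite{HKLY,LMR}, and a small range
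for general $P$ appears in \cite[Lemma~5.1]{KMTT}. Write $\Log t=2+|\log t|$.
Mousavi \cite{Mou} reached the vertex $(2/3,2/3)$ for prime squares, with a loss
\[
 \exp\bigl(c(\Log\delta)^{1/2}/\Log\Log\delta\bigr),
\]
where $\delta$ is the product of the densities of the two sets tested. He showed
that a loss of $(\Log\delta)^{2/3}$ is unavoidable. He asked whether a
logarithmic loss suffices, and what happens for other polynomials. In degrees
two and three, the three test functions above give the complete answer.

\begin{theorem}\label{t:improving}
Let $d\in\{2,3\}$. For $1\le p\le q\le\infty$ and $N\ge2$,
\begin{equation}\label{e:norm}
 \|A_{N,\Lambda}\|_{\ell^p\to\ell^q}\asymp
 N^{-d(1/p-1/q)}+\Bigl(\frac{\log N}N\Bigr)^{1/p}
 +\Bigl(\frac{\log N}N\Bigr)^{1/q'}.
\end{equation}
If $F,G\subset\Z$ are finite and nonempty, and $m=\min(|F|,|G|)$, then
\begin{equation}\label{e:twoset}
 \langle A_{N,\Lambda}\one_F,\one_G\rangle\ll
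 N^{-\kappa}(|F||G|)^\kappa\bigl(1+m^{-1/d}\log N\bigr)^\kappa .
\end{equation}
\end{theorem}

So nothing is lost at the vertex once both sets have at least $(\log N)^d$ points.
Suppose that $F,G$ lie in an interval $I$ with $|I|\asymp N^d$, and put
$\delta=|F||G|/|I|^2$. If $m<(\log N)^d$, then $\log N\ll\Log\delta$. Hence
\eqref{e:twoset} gives, in all cases,
\[
 |I|^{-1}\langle A_{N,\Lambda}\one_F,\one_G\rangle\ll(\delta\Log\delta)^\kappa.
\]
For prime squares this matches the lower bound in \cite{Mou}.

\medskip

Taking a supremum over the scales costs nothing more. A family $\mathcal S$ of
intervals is called sparse if there are disjoint sets $E_I\subset I$ with
$|E_I|\ge|I|/4$ for $I\in\mathcal S$. Write $\langle F\rangle_I=|F\cap I|/|I|$.

\begin{theorem}\label{t:sparse}
Let $d\in\{2,3\}$ and let $F,G\subset\Z$ be finite. There is a sparse family
$\mathcal S$ such that
\begin{equation}\label{e:sparseend}
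 \langle A_\Lambda^*\one_F,\one_G\rangle\ll
 \sum_{I\in\mathcal S}|I|\,\delta_I^\kappa(\Log\delta_I)^\kappa,
 \qquad\delta_I=\langle F\rangle_I\langle G\rangle_I .
\end{equation}
The power of the logarithm cannot be lowered. If $(a,b)$ is interior to
$\Delta_d$, there is a sparse family such that
\begin{equation}\label{e:sparseopen}
 \langle A_\Lambda^*\one_F,\one_G\rangle\ll
 \sum_{I\in\mathcal S}|I|\,\langle F\rangle_I^a\langle G\rangle_I^b .
\end{equation}
\end{theorem}

In higher degree we give one unconditional range, and reduce the remaining open
range to the integers. Let $\Omega_d$ be the convex hull of
\[
 (0,1),\quad(1,0),\quad(\tfrac12,\tfrac12+2^{1-d}),\quad
 (\tfrac12+2^{1-d},\tfrac12).
\]
We say that $P$ has property (H) if, for every $\varepsilon>0$, every $N$, and all
finite $F,G\subset\Z$,
\begin{equation}\tag{H}\label{H}
 \langle A_{N,1}\one_F,\one_G\rangle\ll_\varepsilon
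 N^{-\kappa+\varepsilon}(|F||G|)^\kappa .
\end{equation}
This is the conjectured improving inequality over the integers
\cite[Conjecture~1]{DHV}, at the vertex and in its weakest form.

\begin{theorem}\label{t:higher}
Let $d\ge4$. Suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(a,b)$ is interior to $\Omega_d$, or
\item $P$ has property \eqref{H} and $(a,b)$ is interior to $\Delta_d$.
\end{enumerate}
Then $\|A_{N,\Lambda}\|_{\ell^p\to\ell^q}\ll N^{-d(1/p-1/q)}$, and
\eqref{e:sparseopen} holds.
\end{theorem}

We have $\Omega_4=\Delta_4\cap\{a+b\le9/8\}$. Thus, for every quartic, part (i)
gives the best possible open range of $\ell^p\to\ell^2$ bounds, namely $p>8/5$.

\medskip

Our last theorem is additive. Mean values of Weyl sums are known to yield
$\ell^p\to\ell^q$ estimates \cite{SW,Pie,Kim,HKLMY}. We find that information
also flows in the opposite direction.

Fix $k\ge3$. Let $R_1(n)$ count the representations of $n$ as a sum of $s$
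positive $k$-th powers, and put
\[
 R_\Lambda(n)=\sum_{p_1^k+\dots+p_s^k=n}(\log p_1)\cdots(\log p_s).
\]
With $\mathfrak S_\omega(n)$ denoting the usual singular series, the expected
formula is
\begin{equation}\label{e:asym}
 R_\omega(n)=\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\,\mathfrak S_\omega(n)\,n^{s/k-1}
 +O_A\bigl(n^{s/k-1}(\log n)^{-A}\bigr).
\end{equation}
Since the proof of the main conjecture in Vinogradov's mean value theorem
\cite{BDG,W19}, this has been known with $k^2-k+O(\sqrt k)$ variables
\cite{B17,W19}. Mere solubility in primes is known with about $4k\log k$
variables \cite{KW}.

\begin{theorem}\label{t:waring}
Let $k\ge3$, and suppose that $P(n)=n^k$ has property \eqref{H}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every integer $r\ge1$ and every $\varepsilon>0$,
\[
 \int_0^1\Bigl|\sum_{n\le N}e(\alpha n^k)\Bigr|^{2r}d\alpha
 \ll N^{2r-k+k(1-1/k)^r+\varepsilon}.
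\]
\item If $s\ge4k\log k+2k$, then \eqref{e:asym} holds for both weights and every
$A>0$.
\item If $s\ge2k\log k+k$ and $A>0$, then \eqref{e:asym} holds for
$\omega=\Lambda$ and all but $O_A(X(\log X)^{-A})$ integers $n\le X$.
\end{enumerate}
\end{theorem}

An exponent of the shape $k(1-1/k)^r$ is familiar from diminishing ranges and
from smooth Weyl sums \cite{Vau}. Here the variables are unrestricted, which is
what an asymptotic formula requires. The threshold in (ii) is below $k^2-k$ once
$k\ge14$.

\medskip

We stress what is and is not established here. Theorems~\ref{t:improving},
\ref{t:sparse} and \ref{t:higher}(i) are unconditional.
Theorems~\ref{t:higher}(ii) and \ref{t:waring} are implications. They are proved
in full, but we have not proved \eqref{H} in any degree $d\ge4$. For $P(n)=n^k$,
the sharp improving bounds are announced by Huang and Yu \cite{HY}. Granted that
result, both theorems hold for all $k$-th powers. We have not checked their
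preprint, and therefore keep \eqref{H} as an explicit hypothesis. We leave open
\eqref{H} for general polynomials of degree at least four, and the exact
logarithmic loss for primes in those degrees.

\subsection{Ideas of the proofs}
We compare the scale $N$ with the density parameter $\delta$.

When $N\le\delta^{-C}$, a loss of $N^\varepsilon$ is affordable in any term that
has a power of $\delta$ to spare. In this range we count solutions of
$x-y=P(n)$ with $x\in G$ and $y\in F$. The Weyl differencing and divisor bound
behind Hua's lemma are applied to this count, rather than to an exponential sum.
The result is a diagonal term, and an off-diagonal term which for $d\le3$ is
better than critical. The whole logarithmic loss comes from the diagonal term.
Counting paths in this way is a form of Christ's method of refinements \cite{Ch},
used for discrete operators in \cite{Ob,Kim,DHV}. For cubics it may overlap with
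the method of \cite{Cub}.

When $N>\delta^{-C}$, we use the high--low method and the stopping times of
\cite{HLY,Mou}. The low kernel in \cite{Mou} is estimated by its supremum, which
leads exactly to the critical exponent. We estimate a high moment instead, as was
done for Ramanujan sums in \cite{KLM}, and gain a power of $\delta$. Because of
this gain, the Siegel--Walfisz theorem suffices, and exceptional zeros play no
role.

For Theorem~\ref{t:waring}, we apply the averaging operator repeatedly to a point
mass. Each step is taken on an edge of $\Delta_k$, where it multiplies $1/p'$ by
$k/(k-1)$ and loses nothing against the expected size. One can therefore start
very close to $\ell^1$, where a point mass is almost as good as a flat function,
and arrive at $\ell^2$ in $O(k\log k)$ steps.

\subsection{Organization of the paper}
Section~\ref{s:prelim} lists the results that we quote, and Section~\ref{s:nt}
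contains the two arithmetic lemmas. The improving and sparse inequalities are
proved in Sections~\ref{s:improving} and \ref{s:sparse}. Both rely on one
proposition about large scales, whose proof is in Section~\ref{s:hilo}.
Section~\ref{s:waring}, which is independent of Sections~\ref{s:nt}--\ref{s:hilo},
proves Theorem~\ref{t:waring}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{General conventions}
We write $e(t)=e^{2\pi it}$, and $\|\xi\|$ for the distance from $\xi$ to $\Z$.
The relation $X\asymp Y$ means $X\ll Y\ll X$. Implied constants may depend on $P$,
on the exponents, and on small parameters such as $\varepsilon$, whose value may
change from line to line. Norms and inner products use counting measure, and
$\widehat f(\xi)=\sum_xf(x)e(-x\xi)$. The interval $3I$ has the same centre as $I$
and three times its length.

\subsection{Smooth averages}
Fix a smooth function $0\le w\le1$, supported in $(1/4,2)$ and equal to one on
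$[1/2,1]$. For dyadic $N\ge1$ put
\[
 B_{N,\omega}f(x)=\frac1N\sum_nw(n/N)\,\omega(n)f(x-P(n)),
 \qquad B_N=B_{N,\Lambda},\qquad K_N=\frac N{\log2N}.
\]
Scales attached to $B$ are always dyadic. For $f\ge0$,
\begin{equation}\label{e:AB}
 A_{N,\Lambda}f\le\sum_{M<2N}\frac MNB_Mf,\qquad
 A_\Lambda^*f\le4\sup_MB_Mf .
\end{equation}
Chebyshev's bound gives
\begin{equation}\label{e:trivial}
 \langle B_{N,\omega}\one_F,\one_G\rangle\ll\min(|F|,|G|).
\end{equation}
Let $X_N=C_PN^d$, where $C_P$ is a power of two chosen so that $|P|\le X_N$ on
$[0,2N]$. If $J$ is an interval of length $X_N$, the values of $B_{N,\omega}f$ on
$J$ depend only on the values of $f$ on $3J$.

\subsection{Maximal estimates}
The maximal theorems for polynomials \cite{B89} and for polynomials in the primes
\cite{Nair,Tro} give
\begin{equation}\label{e:maximal}
 \bigl\|\sup_N|B_{N,\omega}f|\bigr\|_r\ll\|f\|_r,\qquad r>1 .
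\end{equation}
(The higher prime powers have total mass $O(N^{-1/2})$ at scale $N$, which is
summable.)

We also use Bourgain's multifrequency inequality \cite[Section~4]{B89}. If $E_j$
is the $2^{-j}$-neighbourhood of a fixed set of $L$ points of $\mathbb R/\Z$, then
\begin{equation}\label{e:multi}
 \bigl\|\sup_j|(\one_{E_j}\widehat g)^\vee|\bigr\|_2\ll(\log2L)^2\|g\|_2 .
\end{equation}

\subsection{Circle-method conventions}
For $(h,q)=1$, let $\mathfrak s(h,q)$ be the mean of $e(-hP(r)/q)$ over all
residues $r\bmod q$ if $\omega=1$, and over the reduced residues if
$\omega=\Lambda$. In both cases
\begin{equation}\label{e:hua}
 |\mathfrak s(h,q)|\ll q^{-1/d+\varepsilon}.
\end{equation}
For $\omega=1$ this is Hua's bound \cite[Theorem~7.1]{Vau}. For reduced residues,
use M\"obius inversion over $m\mid q$. The content of $P(mx)-P(0)$ is $O(m^d)$, so
the same theorem bounds the sum over the multiples of $m$ by
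$O(q^{1-1/d+\varepsilon})$.

For large $N$, let $\rho_N$ be the density of the image of $w(t)\,dt$ under
$t\mapsto P(Nt)$. It is smooth, is supported in $[-X_N,X_N]$, and satisfies
\begin{equation}\label{e:rho}
 |\rho_N|\ll N^{-d},\qquad
 |\widehat\rho_N(\beta)|\ll_A(1+N^d|\beta|)^{-A},\qquad
 \Bigl|\widehat\rho_N(\beta)-\int w\Bigr|\ll N^d|\beta|,
\end{equation}
where $\widehat\rho_N$ is the Fourier transform on $\mathbb R$. Put
\[
 k_q(x)=\sum_{\substack{h\bmod q\\(h,q)=1}}\mathfrak s(h,q)e(hx/q),
\]
and let $\Low_{Q,N}$ be convolution on $\Z$ with $\rho_N(x)\sum_{q<Q}k_q(x)$. By
Poisson summation, its multiplier is
\[
 \sum_{q<Q}\ \sum_{\substack{h\in\Z\\(h,q)=1}}
 \mathfrak s(h,q)\,\widehat\rho_N(\xi-h/q).
\]

\begin{lemma}\label{l:approx}
Let $N$ be large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\omega=1$, and let $R_N$ be the least power of two exceeding
$N^{1/10}$. Then $\|B_{N,1}-\Low_{R_N,N}\|_{2\to2}\ll N^{-c}$ for some $c>0$.
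\item Let $\omega=\Lambda$ and $A>0$. For sufficiently large $A'\ge A$, let $R_N$
be the least power of two exceeding $(\log N)^{A'}$. Then
$\|B_{N,\Lambda}-\Low_{R_N,N}\|_{2\to2}\ll(\log N)^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual approximation of the multiplier. Write $R=R_N$. By
\eqref{e:rho}, the fractions $h/q$ with $q<R$ and $|\xi-h/q|>RN^{-d}$ contribute
$O(R^{-1})$ in total to the multiplier of $\Low_{R,N}$. At most one fraction is
closer to $\xi$ than this.

Suppose that there is one. Split $n$ into classes modulo $q$ and sum by parts. The
multiplier of $B_{N,\omega}$ at $\xi$ is then
$\mathfrak s(h,q)\widehat\rho_N(\xi-h/q)$, with error $O(R^2/N)$ in case (i). In
case (ii) the error is $O((\log N)^{-A})$, by the Siegel--Walfisz theorem.

Suppose that there is none. By Dirichlet's theorem, the leading coefficient of
$\xi P$ is then within $O(R/(qN^d))$ of a reduced fraction with denominator
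$R\ll q\ll N^d/R$. After partial summation, the multiplier of $B_{N,\omega}$ is
$O(N^{-c})$ in case (i), by Weyl's inequality \cite[Lemma~2.4]{Vau}. It is
$O((\log N)^{-A})$ in case (ii), by the Vinogradov--Hua estimate
\cite[Theorem~10]{Hua}.
\end{proof}

\section{Elementary number-theoretic estimates}\label{s:nt}

\subsection{Differencing an incidence count}

\begin{lemma}\label{l:diff}
For finite $F,G\subset\Z$, the number $\mathcal I$ of pairs
$(y,n)\in F\times[1,2N]$ with $y+P(n)\in G$ satisfies
\[
 \mathcal I\ll|F|+N^{1+\varepsilon}(|F||G|)^{1/2}
 \Bigl(\frac{|G|}{N^d}\Bigr)^{2^{1-d}} .
\]
The same bound holds with $F$ and $G$ interchanged.
\end{lemma}

\begin{proof}
The last assertion follows on replacing $P$ by $-P$. Put $\gamma=|G|/N^d$. Since
$\mathcal I\le2N(|F||G|)^{1/2}$, we may assume that $0<\gamma\le1$. Choose $n_0$ so
that $P',\dots,P^{(d)}$ have no zeros in $[n_0,\infty)$. The values $n<n_0$
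contribute $O(|F|)$, and we discard them.

For $\mathbf h=(h_1,\dots,h_j)$, let $D_{\mathbf h}P$ be the iterated difference of
$P$ with steps $h_1,\dots,h_j$. Let $\mathcal J_j$ count the triples
$(x,n,\mathbf h)$ such that
\begin{itemize}
\item every $h_i$ is nonzero;
\item all $2^j$ numbers $n+\sum_{i\in S}h_i$, for $S\subset\{1,\dots,j\}$, lie in
$[n_0,2N]$;
\item both $x$ and $x+D_{\mathbf h}P(n)$ lie in $G$.
\end{itemize}

Cauchy--Schwarz in $y$ bounds $\mathcal I^2/|F|$ by the number of $(y,n,n')$ with
$y\in F$ and $y+P(n),y+P(n')\in G$. If $n\ne n'$, then $(y+P(n),n,n'-n)$ is counted
by $\mathcal J_1$. Thus
\begin{equation}\label{e:cs0}
 \mathcal I^2\le|F|(\mathcal I+\mathcal J_1).
\end{equation}
Next apply Cauchy--Schwarz to $\mathcal J_j$ in the variables $(x,\mathbf h)$. A
pair of triples $(x,n,\mathbf h)$ and $(x,n',\mathbf h)$ with $n\ne n'$ gives the
triple $(x+D_{\mathbf h}P(n),\,n,\,(\mathbf h,n'-n))$. This triple is counted by
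$\mathcal J_{j+1}$, and it determines the pair. Hence
\begin{equation}\label{e:csj}
 \mathcal J_j^2\le(4N)^j|G|(\mathcal J_j+\mathcal J_{j+1}).
\end{equation}

Now let $1\le j\le d-1$. The integer $t=D_{\mathbf h}P(n)$ is an iterated integral
of $P^{(j)}$ over a range where this derivative has constant sign. So
$0<|t|\ll N^d$. Every $h_i$ divides $t$, and $D_{\mathbf h}P$ has degree
$d-j\ge1$. By the divisor bound, a given $t$ arises from $O(N^\varepsilon)$ pairs
$(n,\mathbf h)$. Therefore
\begin{equation}\label{e:div}
 \mathcal J_j\ll N^\varepsilon|G|^2 .
\end{equation}

Put $u_j=\mathcal J_j/(N^{j+1}|G|)$. Then \eqref{e:csj} and \eqref{e:div} give
\[
 u_j\ll N^{-1}+u_{j+1}^{1/2},\qquad u_j\ll N^\varepsilon N^{d-j-1}\gamma .
\]
Since $d-j\le2^{d-j-1}$, we have
\[
 \min(N^{-1},N^{d-j-1}\gamma)\le\gamma^{1/(d-j)}\le\gamma^{2^{j+1-d}} .
\]
Downward induction from $j=d-1$ now gives
$u_j\ll N^\varepsilon\gamma^{2^{j+1-d}}$. Inserting the case $j=1$ into
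\eqref{e:cs0} proves the lemma.
\end{proof}

\subsection{Moments of the low kernel}

\begin{lemma}\label{l:moment}
Let $r\ge2$ be even, and let $J$ be an interval with $|J|\ge Q^{3r}$. For either
weight,
\[
 \Bigl(\frac1{|J|}\sum_{x\in J}\Bigl|\sum_{q<Q}k_q(x)\Bigr|^r\Bigr)^{1/r}
 \ll Q^{1-1/d+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The function $k_q$ is real and $q$-periodic. By the Chinese remainder theorem it
is multiplicative in $q$. Expand the $r$-th power. There are at most $Q^r$ products
$k_{q_1}\cdots k_{q_r}$, each of period and size at most $Q^r$. So we may replace
the mean over $J$ by the mean $\mathbb E$ over a full period, at a total cost
$O(1)$.

Put $\sigma=1-1/d+3\varepsilon$. By Rankin's trick and multiplicativity,
\begin{equation}\label{e:euler}
 \sum_{q_1,\dots,q_r<Q}\Bigl|\mathbb E\prod_ik_{q_i}\Bigr|
 \le Q^{r\sigma}\prod_p\ \sum_{j_1,\dots,j_r\ge0}
 p^{-\sigma(j_1+\dots+j_r)}\Bigl|\mathbb E\prod_ik_{p^{j_i}}\Bigr| .
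\end{equation}
Suppose that $j=\max_ij_i\ge1$. The function $k_{p^j}$ has mean zero on every class
modulo $p^{j-1}$. So the term vanishes unless the maximum is attained at least
twice. By \eqref{e:hua} and Parseval's identity,
\[
 \|k_{p^j}\|_\infty\ll p^{j(1-1/d+\varepsilon)},\qquad
 \mathbb E\,k_{p^j}^2\ll p^{j(1-2/d+2\varepsilon)} .
\]
Use the second bound for two factors with maximal exponent, and the first bound
for the others. The term in \eqref{e:euler} is then $O(p^{-j(1+4\varepsilon)})$.
There are at most $(j+1)^r$ tuples with maximum $j$. Each Euler factor is therefore
$1+O(p^{-1-\varepsilon})$, and the product converges.
\end{proof}

\section{Proof of the improving inequalities}\label{s:improving}

\subsection{A local estimate}
A single estimate will serve for both the improving and the sparse bounds. Let
$I_0$ be a dyadic interval, and let $F\subset3I_0$ and $G\subset I_0$ be nonempty.
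Put
\[
 \varphi=\langle F\rangle_{3I_0},\quad\gamma=\langle G\rangle_{I_0},\quad
 \delta=\varphi\gamma,\quad\mu=\min(\varphi,\gamma),\quad\nu=\max(\varphi,\gamma).
\]
Call a dyadic interval $J\subset I_0$ \emph{admissible} if
\begin{equation}\label{e:adm}
 \langle F\rangle_{3J}\le100\varphi\quad\text{and}\quad
 \langle G\rangle_J\le100\gamma .
\end{equation}
Let the sets $G_N\subset G$ be disjoint, with each $G_N$ covered by admissible
intervals of length $X_N$. Put
\[
 T_N=|I_0|^{-1}\langle B_N\one_F,\one_{G_N}\rangle .
\]
If $T_N\ne0$, some admissible $J$ of length $X_N$ meets $G$, while $3J$ meets $F$.
By \eqref{e:adm},
\begin{equation}\label{e:minscale}
 T_N\ne0\quad\Longrightarrow\quad N^d\gg1/\mu .
\end{equation}

Let $\Gamma_d$ be the triangle with vertices $(0,1)$, $(1,0)$ and
$(\frac12+\frac1{2d},\frac12+\frac1{2d})$. The next proposition is proved in
Section~\ref{s:hilo}.

\begin{proposition}\label{p:large}
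If $(a,b)$ is interior to $\Gamma_d$, there is $C=C(P,a,b)$ such that
\[
 \sum_{N>\delta^{-C}}T_N\ll\varphi^a\gamma^b .
\]
\end{proposition}

Call $(a,b)$ \emph{good} if it is interior to $\Gamma_d$, and in addition either it
is interior to $\Omega_d$, or \eqref{H} holds and it is interior to $\Delta_d$. The
good pairs form an open set.

We have $\kappa=\frac12+\frac1{4d-2}<\frac12+\frac1{2d}$. For $d\le3$ we also have
$\kappa<\frac12+2^{-d}$, and the point $(\frac12+2^{-d},\frac12+2^{-d})$ belongs to
$\Omega_d$. Hence, for $d\le3$, every point of the closed triangle $\Delta_d$ with
$a+b>1$ is good. For $d\ge4$ we have $\Omega_d\subset\Delta_d$. So the pairs in
Theorem~\ref{t:higher} are good and are interior to $\Delta_d$.

\begin{proposition}\label{p:local}
If $(a,b)$ is good, then
\[
 \sum_NT_N\ll\varphi^a\gamma^b+\sum_{N:\,T_N\ne0}\min(\mu,\nu/K_N).
\]
\end{proposition}

\begin{proof}
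By Proposition~\ref{p:large}, only the $O(\Log\delta)$ scales $N\le\delta^{-C}$
remain. Each $G_N$ is covered by at most $|I_0|/X_N$ intervals $J$ of length $X_N$,
for which
\[
 |F\cap3J|\ll\varphi X_N,\qquad|G\cap J|\ll\gamma X_N .
\]
We estimate on each $J$ and add. First, \eqref{e:trivial} gives $T_N\ll\mu$.

Suppose that $(a,b)$ is interior to $\Omega_d$. The weights of $B_N$ are at most
$1/K_N$. Apply Lemma~\ref{l:diff} as stated if $\gamma\le\varphi$, and with the sets
interchanged otherwise. This gives
$T_N\ll\nu/K_N+N^\varepsilon\delta^{1/2}\mu^{2^{1-d}}$. Hence
\[
 T_N\ll\min(\mu,\nu/K_N)+N^\varepsilon Y,\qquad
 Y=\min\bigl(\mu,\delta^{1/2}\mu^{2^{1-d}}\bigr).
\]
The inequality $Y\le\varphi^{a'}\gamma^{b'}$ holds when $(a',b')$ is a vertex of
$\Omega_d$, and so it holds throughout $\Omega_d$. Choosing $(a',b')=(a+c,b+c)$ with
a small $c>0$ gives $Y\le\varphi^a\gamma^b\delta^c$. If $\varepsilon<c/(2C)$, the
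terms $N^\varepsilon Y$ therefore sum to $O(\varphi^a\gamma^b)$.

Suppose instead that \eqref{H} holds and that $(a,b)$ is interior to $\Delta_d$.
For $f\ge0$ we have $B_Nf\le2(\log2N)A_{2N,1}f$. Since $2d\kappa-\kappa=d$, property
\eqref{H} gives $T_N\ll N^\varepsilon\delta^\kappa$. Repeat the preceding argument
with $Y=\min(\mu,\delta^\kappa)$ and with $\Delta_d$ in place of $\Omega_d$.
\end{proof}

\subsection{From sets to functions}
Take $|I_0|=X_N$ and $G_N=G$. The interval $I_0$ is itself admissible, so for good
$(a,b)$,
\begin{equation}\label{e:single}
 \langle B_N\one_F,\one_G\rangle\ll X_N\varphi^a\gamma^b
 +\min\Bigl(|G|,\frac{|F|}{K_N}\Bigr)+\min\Bigl(|F|,\frac{|G|}{K_N}\Bigr).
\end{equation}

\begin{lemma}\label{l:strong}
If $(a,b)=(1/p,1/q')$ is good and belongs to $\Delta_d$, then
\[
 \|A_{N,\Lambda}\|_{\ell^p\to\ell^q}\ll N^{-d(a+b-1)}+K_N^{-a}+K_N^{-b}.
\]
\end{lemma}

\begin{proof}
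The three exponents $d(a+b-1)$, $a$ and $b$ are less than one. By \eqref{e:AB}, it
is therefore enough to prove the bound for $B_N$. Since $a+b>1$, H\"older's
inequality over the dyadic intervals of length $X_N$ reduces us to estimating
$\langle B_Nf,g\rangle$ for $f,g\ge0$ supported in $3I_0$ and $I_0$, where
$|I_0|=X_N$.

Normalize so that $f^{1/a}$ and $g^{1/b}$ have mean one on these intervals. Let
$F_i=\{2^i<f\le2^{i+1}\}$ and $G_j=\{2^j<g\le2^{j+1}\}$, with densities $\varphi_i$
and $\gamma_j$. Apply \eqref{e:single} to each pair $(F_i,G_j)$, using a good pair
$(a+c,b+c)$ with $c>0$.

Since $\varphi_i\le\min(1,2^{-i/a})$, we have $\sum_i2^i\varphi_i^{a+c}\ll1$. The
same holds for $g$. So the first term of \eqref{e:single} contributes
\[
 \ll X_N\ll N^{-d(a+b-1)}\|f\|_{1/a}\|g\|_{1/b}.
\]
For the second term, use $\min(u,v)=\int_0^\infty\one_{t<u}\one_{t<v}\,dt$. Writing
$f^*,g^*$ for the decreasing rearrangements, we obtain
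\[
 \sum_{i,j}2^{i+j}\min\Bigl(|G_j|,\frac{|F_i|}{K_N}\Bigr)
 \ll\int_0^\infty f^*(K_Nt)g^*(t)\,dt
 \le K_N^{-a}\|f\|_{1/a}\|g\|_{1/(1-a)} .
\]
Finally, $\|g\|_{1/(1-a)}\le\|g\|_{1/b}$ because $b>1-a$. The third term is
symmetric.
\end{proof}

In the interior of $\Delta_d$, the first term in Lemma~\ref{l:strong} dominates the
other two. This proves the improving inequality in Theorem~\ref{t:higher}.

\begin{proof}[Proof of Theorem~\ref{t:improving}]
On the line $a+b=1$ the norm is $O(1)$. On the rest of $\Delta_d$, the upper bound
in \eqref{e:norm} is Lemma~\ref{l:strong}. In particular, the norm is
$O(K_N^{-\kappa})$ at $(\kappa,\kappa)$. At $(1,1)$ it is $O(K_N^{-1})$, because $P$
is at most $d$-to-one. The Riesz--Thorin theorem now gives $O(K_N^{-a})$ on the
triangle with vertices $(0,1),(\kappa,\kappa),(1,1)$, and $O(K_N^{-b})$ on its
reflection. These triangles and $\Delta_d$ cover all the exponents.

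For the lower bound we may assume that $N$ is large. The indicator of a long
enough interval of length $\asymp N^d$ gives the first term. The function
$A_{N,\Lambda}\one_{\{0\}}$ is $\gg1/K_N$ at the $\asymp K_N$ points $P(n)$ with
$n\in(N/2,N]$ prime. This gives the third term, and the adjoint operator gives the
second.

To prove \eqref{e:twoset}, sum \eqref{e:single} at $(\kappa,\kappa)$ over the dyadic
intervals of length $X_M$. We have $1-2\kappa=-\kappa/d$ and
\[
 \min(|G|,|F|/K_M)\le K_M^{-\kappa}(|F||G|)^\kappa|G|^{1-2\kappa}.
\]
Hence, for arbitrary finite nonempty $F$ and $G$,
\[
 \langle B_M\one_F,\one_G\rangle\ll
 (|F||G|)^\kappa\bigl(M^{-\kappa}+K_M^{-\kappa}m^{-\kappa/d}\bigr).
\]
Now sum over $M$ using \eqref{e:AB}.
\end{proof}

\section{Proof of the sparse bounds}\label{s:sparse}

We first sum the diagonal terms in Proposition~\ref{p:local}. For $0<\theta\le1$,
\eqref{e:minscale} gives
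\[
 \sum_{N:\,T_N\ne0}\min(\mu,\nu/K_N)
 \le\mu^{1-\theta}\nu^\theta\sum_{N^d\gg1/\mu}K_N^{-\theta}
 \ll\nu^\theta\mu^{1-\theta+\theta/d}(\Log\mu)^\theta .
\]
For $\theta=\kappa$, this is $\ll(\delta\Log\delta)^\kappa$. If $(a,b)$ is interior
to $\Delta_d$, take $\theta=\min(a,b)$. Then $\max(a,b)<1-\theta+\theta/d$, so the
bound is $\ll\nu^{\min(a,b)}\mu^{\max(a,b)}\le\varphi^a\gamma^b$. In every case
covered by Theorems~\ref{t:sparse} and \ref{t:higher}, we thus have
\begin{equation}\label{e:localPsi}
 \sum_NT_N\ll\Psi(\varphi,\gamma),
\end{equation}
where $\Psi(\varphi,\gamma)$ is $(\delta\Log\delta)^\kappa$ or
$\varphi^a\gamma^b$, as appropriate.

\begin{proof}[Proof of \eqref{e:sparseend} and \eqref{e:sparseopen}]
By \eqref{e:AB}, it suffices to treat $\sup_NB_N$. For a dyadic interval $I_0$ put
\[
 \mathcal M(I_0)=\sum_{x\in G\cap I_0}\ \sup_{N:\,X_N\le|I_0|}B_N\one_F(x).
\]
Define $\varphi,\gamma$ and admissibility using $F\cap3I_0$ and $G\cap I_0$. If one
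of these sets is empty, then $\mathcal M(I_0)=0$.

Otherwise, let $\mathcal C(I_0)$ consist of the maximal dyadic subintervals of
$I_0$ that are not admissible. The weak $(1,1)$ bounds for the Hardy--Littlewood
and dyadic maximal functions give
\[
 \sum_{J\in\mathcal C(I_0)}|J|\le\tfrac9{100}|I_0|+\tfrac1{100}|I_0|
 =\tfrac1{10}|I_0| .
\]
For each $x\in G\cap I_0$, choose a scale $N$ attaining the supremum. Consider the
dyadic interval of length $X_N$ containing $x$. If it lies in some
$J\in\mathcal C(I_0)$, the contribution of $x$ is included in $\mathcal M(J)$. If
not, the interval is admissible, and we place $x$ in $G_N$. By \eqref{e:localPsi},
\[
 \mathcal M(I_0)\le C|I_0|\,\Psi\bigl(\langle F\rangle_{3I_0},\langle G\rangle_{I_0}\bigr)
 +\sum_{J\in\mathcal C(I_0)}\mathcal M(J).
\]

Iterate this inequality, starting from $[-2^j,0)$ and $[0,2^j)$. The omitted scales
contribute $O(|F||G|\sup_{X_N>2^j}K_N^{-1})$, which tends to zero. For large $j$ we
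therefore capture at least half of $\langle\sup_NB_N\one_F,\one_G\rangle$.

The iteration terminates. The sets $I\setminus\bigcup\mathcal C(I)$ are disjoint
and have size at least $9|I|/10$, so the intervals $3I$ form a sparse family.
Finally, $\langle G\rangle_I\le3\langle G\rangle_{3I}$. Replacing
$\langle G\rangle_I$ by $\langle G\rangle_{3I}$ therefore costs only a constant
factor in $\Psi$.
\end{proof}

It remains to show that the logarithm in \eqref{e:sparseend} is optimal. We use the
example from \cite{Mou}. Take $G=\{0\}$ and
$F=\{-P(n):N/2<n\le N,\ n\text{ prime}\}$, so that
$\langle A^*_\Lambda\one_F,\one_G\rangle\gg1$.

An interval meeting both sets has length $\gg N^d$. A sparse family has $O(1)$
intervals containing $0$ in each dyadic range of lengths. If the power of the
logarithm were $\theta$, the right side of \eqref{e:sparseend} would be
\[
 \ll\sum_{2^j\gg N^d}2^j\bigl(4^{-j}K_N\bigr)^\kappa j^\theta
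 \ll(\log N)^{\theta-\kappa}.
\]
This forces $\theta\ge\kappa$. Subject to Proposition~\ref{p:large}, the proofs of
Theorems~\ref{t:sparse} and \ref{t:higher} are complete.

\section{The high--low estimates}\label{s:hilo}

\subsection{The high estimate}

\begin{lemma}\label{l:high}
There is $c_1>0$ with the following property. Let $A>0$, let $N_1$ be large in
terms of $P$ and $A$, and let $Q$ be a power of two. Suppose that either $\omega=1$
and $Q\le N_1^{c_1}$, or $\omega=\Lambda$ and $Q\le(\log N_1)^A$. Then
\[
 \bigl\|\sup_{N\ge N_1}|(B_{N,\omega}-\Low_{Q,N})f|\bigr\|_2
 \ll_AQ^{-1/d+\varepsilon}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:approx}, with $A+1$ in place of $A$, and take
$c_1=\min(c,1/10)$. Then $R_N\ge Q$ for $N\ge N_1$, and the errors sum over these
scales to $O(Q^{-1})$. It remains to treat $\Low_{R_N,N}-\Low_{Q,N}$.

Split this operator into the blocks $U\le q<2U$, where $U$ is dyadic and
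$Q\le U<R_N$. Let $m_{U,N}$ be the multiplier of such a block. For fixed $U$, only
scales with $N\ge U^{10}$ occur. The block contains at most $4U^2$ fractions modulo
one, and they are $(4U^2)^{-1}$-separated. Summing over these fractions, put
\[
 \chi_{U,N}(\xi)=\Bigl(\int w\Bigr)\sum_{h/q}\mathfrak s(h,q)\,
 \one_{\|\xi-h/q\|\le N^{-d}} .
\]

Let $\beta$ be the distance from $\xi$ to the nearest fraction. By \eqref{e:hua} and
\eqref{e:rho},
\[
 |m_{U,N}(\xi)-\chi_{U,N}(\xi)|\ll U^{-1/d+\varepsilon}
 \Bigl(\min\bigl(N^d\beta,(N^d\beta)^{-1}\bigr)+N^{-1}\Bigr).
\]
The expression in parentheses is square-summable over dyadic $N$, uniformly in
$\xi$. By Plancherel's theorem, the maximal operator associated with the
differences has norm $O(U^{-1/d+\varepsilon})$.

For the multipliers $\chi_{U,N}$, apply \eqref{e:multi} to the function $g$ defined
by
\[
 \widehat g(\xi)=\widehat f(\xi)\sum_{h/q}\mathfrak s(h,q)\,
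 \one_{\|\xi-h/q\|<(8U^2)^{-1}} .
\]
This gives the maximal bound $O(U^{-1/d+\varepsilon}(\log2U)^2)$. Summing over
$U\ge Q$ proves the lemma.
\end{proof}

\subsection{The low estimate}
Let $r$ be even and $N^d\ge Q^{3r}$. Suppose that $x$ lies in an admissible
interval of length $X_N$. By \eqref{e:rho}, \eqref{e:adm}, H\"older's inequality and
Lemma~\ref{l:moment},
\begin{equation}\label{e:low}
 |\Low_{Q,N}\one_F(x)|\ll Q^{1-1/d+\varepsilon}\varphi^{1-1/r}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:large}]
Since $\sum_NT_N\ll1$, we may assume that $\delta$ is small. Fix a small $\eta>0$
and an even $r>1/\eta$. Let $Q$ be a power of two with $Q\asymp\delta^{-1/2}$. Choose
$C$ so large that every $N\ge\delta^{-C}$ satisfies $Q\le N^{c_1}$ and
$N^d\ge Q^{3r}$.

Take $N_1=\delta^{-C}$ if $\omega=1$, and $N_1=\exp(\delta^{-\eta})$ if
$\omega=\Lambda$. Lemma~\ref{l:high} applies in both cases, with $A=1/\eta$. The
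sets $G_N$ are disjoint. So \eqref{e:low}, Lemma~\ref{l:high} and Cauchy--Schwarz
give
\[
 \frac1{|I_0|}\sum_{N\ge N_1}\langle B_{N,\omega}\one_F,\one_{G_N}\rangle
 \ll Q^{1-1/d+\eta}\varphi^{1-\eta}\gamma+Q^{-1/d+\eta}\delta^{1/2}
 \ll\delta^{\frac12+\frac1{2d}-2\eta}.
\]
In the intermediate range $\delta^{-C}<N<\exp(\delta^{-\eta})$, we have
$B_{N,\Lambda}\one_F\ll\delta^{-\eta}B_{N,1}\one_F$. There we use the bound just
proved for $\omega=1$. Altogether, $T=\sum_{N>\delta^{-C}}T_N$ satisfies
\[
 T\ll(\varphi\gamma)^{\frac12+\frac1{2d}-3\eta}.
\]

We also have $T\ll\gamma$, since $B_N\one_F\ll1$. By \eqref{e:maximal} and H\"older's
inequality, $T\ll\varphi^{1-\eta}$. When $\eta$ is small, a given interior point
$(a,b)$ of $\Gamma_d$ is a convex combination of the three exponent pairs in these
bounds. The corresponding geometric mean is $T\ll\varphi^a\gamma^b$.
\end{proof}

\section{Waring--Goldbach-type estimates}\label{s:waring}

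In this section $P(n)=n^k$ has property \eqref{H}, and $\kappa=k/(2k-1)$. Put
\[
 f(\alpha)=\sum_{n\le N}e(\alpha n^k),\qquad
 g(\alpha)=\sum_{p\le N}(\log p)\,e(\alpha p^k).
\]

\subsection{From improving inequalities to mean values}

\begin{proof}[Proof of Theorem~\ref{t:waring}\textup{(i)}]
Write $\mathcal A=A_{N,1}$. This operator is a contraction on $\ell^1$. By
\eqref{H}, it is of restricted weak type $(1/\kappa,1/(1-\kappa))$ with constant
$O(N^{-\kappa+\varepsilon})$. The Marcinkiewicz interpolation theorem gives strong
bounds on the open segment joining $(1,0)$ to $(\kappa,\kappa)$. Explicitly,
\begin{equation}\label{e:edge}
 \|\mathcal A\|_{\ell^p\to\ell^q}\ll N^{-k(1/q'-1/p')+\varepsilon}
 \quad\text{whenever}\quad
 \frac1{p'}=\Bigl(1-\frac1k\Bigr)\frac1{q'},\quad0<\frac1{q'}<\kappa .
\end{equation}

For $0\le j\le r$, put $v_j=\frac12(1-1/k)^{r-j}$ and $p_j=1/(1-v_j)$. Then
$p_r=2$. Since $v_j\le1/2<\kappa$, the estimate \eqref{e:edge} applies to each pair
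$(p_{j-1},p_j)$. The point mass $\one_{\{0\}}$ has norm one in $\ell^{p_0}$, and the
exponents telescope. Hence
\[
 \|\mathcal A^r\one_{\{0\}}\|_2\ll
 \prod_{j=1}^rN^{-k(v_j-v_{j-1})+\varepsilon}
 =N^{-k/2+kv_0+r\varepsilon}.
\]
By Parseval's identity,
$\int_0^1|f|^{2r}=N^{2r}\|\mathcal A^r\one_{\{0\}}\|_2^2$. As
$2kv_0=k(1-1/k)^r$, this is the required bound.
\end{proof}

\subsection{The circle method}
Set
\[
 r=\lceil k\log(k^2/2)\rceil,\qquad m=r+k .
\]
Then $k(1-1/k)^r\le2/k$. Since $k\log2\ge2$ for $k\ge3$, we also have
\begin{equation}\label{e:m}
 2k<m\le2k\log k+k-1 .
\end{equation}

Let $\mathfrak M$ be the set of $\alpha$ with $|q\alpha-h|\le N^{1-k}/(2k)$ for some
reduced $h/q$ with $q\le N/(2k)$. Let $\mathfrak m$ be its complement. Vinogradov's
mean value theorem gives the Weyl-type bound \cite[Theorem~5]{B17}
\[
 f(\alpha)\ll N^{1+\varepsilon}\bigl(q^{-1}+N^{-1}+qN^{-k}\bigr)^{1/(k(k-1))}
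 \qquad\bigl(|\alpha-h/q|\le q^{-2},\ (h,q)=1\bigr).
\]
With Dirichlet's theorem, this yields
$\sup_{\mathfrak m}|f|\ll N^{1-1/(k(k-1))+\varepsilon}$. Use this bound for $2k$
factors and part (i) for $2r$ factors. For every $t\ge2m$,
\begin{equation}\label{e:minor}
 \int_{\mathfrak m}|f|^t\ll N^{t-k-\frac2{k-1}+\frac2k+\varepsilon}
 \ll N^{t-k-1/k^2}.
\end{equation}

On $\mathfrak M$, \cite[Theorems~4.1 and 4.2]{Vau} give
\[
 f(h/q+\beta)\ll Nq^{-1/k}(1+N^k|\beta|)^{-1/k}+q^{1/2+\varepsilon}.
\]
So $\int_{\mathfrak M}|f|^t\ll N^{t-k}$ for $t>2k$. By orthogonality, the $2m$-th
moment of $g$ is at most $(\log N)^{2m}$ times that of $f$. Thus
\begin{equation}\label{e:moment}
 \int_0^1|f|^{2m}\ll N^{2m-k},\qquad
 \int_0^1|g|^{2m}\ll N^{2m-k}(\log N)^{2m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:waring}\textup{(ii)} and \textup{(iii)}]
By \eqref{e:m}, we have $s\ge2m+2$ in (ii) and $s\ge m+1$ in (iii).

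For $\omega=1$, take $N=n^{1/k}$. By \cite[Theorem~4.4]{Vau}, the integral of
$f(\alpha)^se(-n\alpha)$ over $\mathfrak M$ is the main term of \eqref{e:asym}, with
a power-saving error. The minor arcs are covered by \eqref{e:minor}.

For the primes, let $\mathfrak N$ be the set of $\alpha$ within $(\log N)^BN^{-k}$ of
a fraction with denominator at most $(\log N)^B$. Let $\mathfrak n$ be its
complement. We use two classical facts \cite[Theorem~10 and Chapter~VII]{Hua}. Both
hold for any given $A'$, once $B$ is large enough.
\begin{itemize}
\item We have $\sup_{\mathfrak n}|g|\ll N(\log N)^{-A'}$.
\item If $s>2k$ and $N^k/2<n\le N^k$, the integral of $g(\alpha)^se(-n\alpha)$ over
$\mathfrak N$ is the main term of \eqref{e:asym}, with error
$O(N^{s-k}(\log N)^{-A'})$.
\end{itemize}
Take $A'=3A+2m$. The first fact and \eqref{e:moment} give
\begin{equation}\label{e:primeminor}
 \int_{\mathfrak n}|g|^t\ll N^{t-k}(\log N)^{-3A},\qquad t\ge2m+1 .
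\end{equation}
Taking $t=s$ and $N=n^{1/k}$ proves (ii).

For (iii), let $X=N^k$. Bessel's inequality and \eqref{e:primeminor}, with $t=2s$,
give
\[
 \sum_{X/2<n\le X}\Bigl|\int_{\mathfrak n}g(\alpha)^se(-n\alpha)\,d\alpha\Bigr|^2
 \ll N^{2s-k}(\log N)^{-3A}.
\]
So the minor-arc integral exceeds $N^{s-k}(\log N)^{-A}$ for only
$O(X(\log X)^{-A})$ integers $n\in(X/2,X]$. Summing over dyadic ranges completes the
proof.
\end{proof}

\end{document}
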